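\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cD}{\chi'_D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\sz}[1]{\langle #1\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\lev}{lev}

\title{Critical edge sets, stability, and a sharp bound for $D$-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $D$-chromatic index $\cD(G)$ is the least number of colors needed to color the edges of $G$ properly so that no two edges of a diamond share a color. Wang conjectured that $\cD(G)\le\binom{\Delta+1}{2}$ whenever $\Delta(G)\le\Delta$. The best previous bound for large $\Delta$ was $(1-0.00016)\frac9{16}\Delta^2$. We prove the conjecture for all sufficiently large $\Delta$, in the stronger form
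$$\cD(G)\le\binom{\Delta+1}{2}-\kappa\bigl(\Delta+1-\omega(G)\bigr)^2,$$
where $\kappa>0$ is an absolute constant. Thus, for large $\Delta$, the conjectured value is attained exactly by the graphs with a component $K_{\Delta+1}$. The quadratic term is best possible up to the value of $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{diamond} is a copy of $K_4$ with one edge removed. A \emph{$D$-coloring} of a graph $G$ is a proper edge-coloring that gives five different colors to the edges of each diamond, and $\cD(G)$ is the least number of colors in a $D$-coloring. Wang \cite{Wang} introduced this notion as a relaxation of the $B$-colorings of Gy\'arf\'as and S\'ark\"ozy \cite{GS}, in which all $4$-cycles are rainbow.

Say that two distinct edges \emph{conflict} if they are incident, or if they are disjoint and at least three edges join them. Then $\cD(G)$ is the chromatic number of the resulting \emph{$D$-conflict graph} on $E(G)$. Any two edges of $K_{\Delta+1}$ conflict, so this graph needs $\binom{\Delta+1}2$ colors. Wang conjectured that no graph of maximum degree $\Delta$ needs more.

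Wang verified the conjecture for $\Delta\le5$ and obtained the greedy bound $\frac9{16}\Delta^2+\frac12\Delta$. Tian and Wang \cite{TW} lowered this to $(1-0.00016)\frac9{16}\Delta^2$ for large $\Delta$, and Verma \cite{Verma} completed the proof of Wang's separate conjecture on planar graphs. For $B$-colorings the greedy bound $\Delta^2$ is exact, and Hu, Kong, and Wang \cite{HKW} proved that a $d$-degenerate graph needing nearly $d\Delta$ colors has a large complete bipartite core. For $D$-colorings, counting conflicts cannot give the conjectured value: in a balanced complete $5$-partite graph, every edge has $(\frac9{16}+o(1))\Delta^2$ conflicts.

Our main result proves the conjecture for large $\Delta$ and shows that near equality forces a large complete core. As usual, $\omega(G)$ is the clique number of $G$.

\begin{theorem}[Stability theorem]\label{thm:main}
There are constants $\kappa>0$ and $\Delta_0$ with the following property. If $\Delta\ge\Delta_0$ is an integer and $G$ is a finite simple graph with $\Delta(G)\le\Delta$, then
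\[
 \cD(G)\le\binom{\Delta+1}{2}-\kappa\bigl(\Delta+1-\omega(G)\bigr)^2 .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Delta\ge\Delta_0$ and $\Delta(G)\le\Delta$. Then $\cD(G)\le\binom{\Delta+1}2$, with equality if and only if $G$ has a component $K_{\Delta+1}$. If $\cD(G)\ge\binom{\Delta+1}2-t$ with $t\ge0$, then $G$ has a clique of order at least $\Delta+1-\sqrt{t/\kappa}$.
\end{corollary}

The quadratic term has the right order. For $1\le b<\Delta$, join $K_{\Delta-b}$ completely to an independent set of size $b+1$. This graph has maximum degree $\Delta$ and clique number $\Delta+1-b$, and its $\binom{\Delta+1}2-\binom{b+1}2$ edges pairwise conflict. We do not compute $\Delta_0$, and the conjecture remains open for $6\le\Delta<\Delta_0$.

The proof starts from the method of \cite{HKW}. We pass to a vertex-critical subgraph of the conflict graph and read its minimum degree as a bound on a sum of nonnegative deficiencies. Small deficiency shows that an edge whose ends have nearly equal neighborhoods lies in a small closed set. As in the star extensions of \cite{HKW}, we uncolor this set and restore it by choosing distinct representatives. The representatives are now assigned to classes of one or two edges, using the pairs supplied by two nonedges, which also appear in \cite{TW}.

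For the other edges we need a further consequence of the deficiency bound: neighborhoods advance more slowly than distance along paths of critical edges. This produces a nearly closed set of $O(\Delta^2)$ edges. The argument was suggested by Ollivier's discrete Bonnet--Myers theorem \cite{Ollivier}. We color the set fractionally by the algorithm of Molloy and Reed \cite[Section 21.3]{MR}, following McDiarmid's local analysis given there and using the hard-core model as in \cite{DJKP}. A theorem of Kahn \cite{Kahn} rounds the fractional coloring.

All graphs below are finite and simple. We write $N[v]$ for the closed neighborhood of $v$ in $G$. For $J\subseteq E(G)$, a \emph{$J$-edge} is a member of $J$, and $N_J(v)$ is the set of vertices joined to $v$ by a $J$-edge. We put $s_+=\max\{s,0\}$.

\section{Deficiency bounds in a critical edge set}\label{sec:def}

Suppose that Theorem~\ref{thm:main} is false. Put
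\[
 n=\Delta+1,\qquad k=\binom n2,\qquad b=n-\omega(G),\qquad t=\bigl(k-\cD(G)\bigr)_+ .
\]
For every $i$ there is a graph $G$ with $\Delta\ge i$ and $\cD(G)>k-b^2/i$. All asymptotic notation refers to this sequence and is uniform in the edges and sets considered. We always take $i$ to be large.

Passing to a component, we may assume that $G$ is connected. Since $K_n$ is not a counterexample, $b\ge1$. We may then assume that $G$ is $\Delta$-regular: repeatedly take two copies of the graph and join the two copies of each vertex of degree less than $\Delta$. This preserves $\omega$ and does not decrease $\cD$. Thus
\begin{equation}\label{eq:t}
 b\ge1,\qquad t=o(b^2),\qquad t=o(n^2).
\end{equation}

Fix a palette of $p=k-t-1$ colors. Let $J\subseteq E(G)$ be a minimal set that cannot be colored from this palette with conflicting edges receiving different colors. Conflicts are always taken in $G$. For $f\in J$, let $\cN(f)$ consist of $f$ and the $J$-edges conflicting with it. Minimality gives $|\cN(f)|\ge k-t$.

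We write $\sz X=|X|/n$ for a set of vertices, and $\sz X=|X|/n^2$ for a set of pairs or colors. Let $\partial(X)$ be the number of edges of $G$ leaving a vertex set $X$, divided by $n^2$. Put
\[
 d(f)=\sz{\cN(f)}\ge\tfrac12-o(1),\qquad \delta=10^{-6},\qquad\gamma=10^{-4}.
\]
For $f=xy\in J$, define
\[
 C=N[x]\cap N[y],\quad A=N[x]\setminus C,\quad B=N[y]\setminus C,\quad P=A\cup B,\quad S=C\cup P,
\]
and let $a=\sz A=\sz B$, $c=\sz C=1-a$, and $\lambda=\frac12-a$. We add the subscript $f$ when needed. Observe that $\cN(f)$ consists of the $J$-edges with one end in $C$ and the other in $S$. Define the \emph{deficiencies}
\[
 \df_f(w)=\bigl(1-\sz{N_J(w)\cap S}\bigr)+\sz{P\setminus N_J(w)}\quad(w\in C),\qquad
 \df(f)=\frac1n\sum_{w\in C}\df_f(w).
\]
Both terms of $\df_f(w)$ are nonnegative.

\begin{lemma}\label{lem:def}
Every $f\in J$ satisfies $\lambda\ge-o(1)$, $d(f)\le\frac9{16}$, and
\[
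 \df(f)\le\lambda-2\lambda^2+o(1),\qquad \partial(S)\le\min\{a,6\lambda\}+o(1).
\]
\end{lemma}

\begin{proof}
The sum of $|N_J(w)\cap S|+|N_J(w)\cap P|$ over $w\in C$ counts each member of $\cN(f)$ twice. Hence
\[
 0\le\df(f)=(1-a)(1+2a)-2d(f)\le\lambda-2\lambda^2+o(1),
\]
which gives the first three assertions. Counting degrees in $S$ gives $\partial(S)\le1+a-2d(f)\le a+o(1)$.

For the last bound, put $\mu(w)=\sz{P\setminus N_J(w)}$ for $w\in C$ and $\mu(v)=\sz{C\setminus N_J(v)}$ for $v\in P$. Let $mn^2$ be the number of pairs in $C\times P$ that are not $J$-edges. Suppose that $wv\in J$ with $w\in C$ and $v\in P$. Then $\sz{N[w]\cap N[v]}\ge\frac12-o(1)$ and $\sz{N[w]\setminus P}\le2\lambda+\mu(w)$. Therefore
\[
 \sz{N[v]\cap P}\ge\tfrac12-2\lambda-\mu(w)-o(1).
\]
Since $\sz{N[v]\cap C}\ge\frac12+\lambda-\mu(v)$, all $w\in C$ and $v\in P$ satisfy
\[
 \sz{N[v]\setminus S}\le\lambda+\mu(w)+\mu(v)+\mathbf 1_{wv\notin J}+o(1).
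\]
Average over $w$ and sum over $v$. As $\sz P\le1+o(1)$ and $c\ge\frac12-o(1)$, the edges leaving $S$ from $P$ contribute at most $\lambda+5m+o(1)$ to $\partial(S)$. Those leaving from $C$ contribute at most $\df(f)-m$. Since $m\le\df(f)$, we obtain $\partial(S)\le\lambda+5\df(f)+o(1)\le6\lambda+o(1)$.
\end{proof}

For $X\subseteq V(G)$ and $f=xy\in J$, write $d(f)=\inn_X(f)+\cut_X(f)+\out_X(f)$, according as an edge of $\cN(f)$ has two, one, or no ends in $X$. Put
\[
 \theta=\theta_X(f)=\tfrac12\bigl(\sz{N[x]\setminus X}+\sz{N[y]\setminus X}\bigr).
\]
With $c'=\sz{C\setminus X}$ we have $\sz{P\setminus X}=2\theta-2c'$. Counting pairs gives
\begin{equation}\label{eq:out}
 \out_X(f)\le2\theta c'-\tfrac32c'^2\le\tfrac23\theta^2,\qquad \inn_X(f)\le\tfrac23(1-\theta)^2,
\end{equation}
where the bound on $\inn_X(f)$ follows by symmetry. With $c''=\sz{C\cap X}$, the double count in Lemma~\ref{lem:def} also gives
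\begin{equation}\label{eq:in}
 \inn_X(f)\le\tfrac12c''\bigl(1+\sz{P\cap X}\bigr)=\tfrac12c''(3-2\theta-2c'')\le\tfrac1{16}(3-2\theta)^2 .
\end{equation}
We call $f$ \emph{anchored in $X$} if $\theta_X(f)\le0.7$ and $\cut_X(f)\le\delta$.

\begin{lemma}\label{lem:anchor}
If $f$ is anchored in $X$, then $\theta_X(f)<0.095$, and $\varphi=\out_X(f)+\cut_X(f)$ satisfies
\[
 \varphi\le\tfrac1{160},\qquad d(f)+\varphi\le\tfrac9{16}+2\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:out} and \eqref{eq:in}, $d(f)\le\frac9{16}-\frac34\theta+\frac{11}{12}\theta^2+\delta$. This convex function of $\theta$ is less than $0.4996$ at both $0.095$ and $0.7$. Hence $\theta<0.095$, and $\varphi\le\frac23\theta^2+\delta\le\frac1{160}$. Finally,
\[
 d(f)+\varphi\le\tfrac9{16}-\tfrac34\theta+\tfrac{19}{12}\theta^2+2\delta\le\tfrac9{16}+2\delta.\qedhere
\]
\end{proof}

A set with small boundary can be replaced by one that no $J$-edge leaves.

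\begin{lemma}\label{lem:closed}
Let $e\in J$, put $X=S_e$, and suppose that $\partial(X)\le0.101$. Let $W$ be the set of vertices $v$ that are incident with a $J$-edge and satisfy $\sz{N[v]\cap X}>\frac12$. Then $W$ contains both ends of $e$, $\sz{W\setminus X}\le0.202$, no $J$-edge leaves $W$, and every $J$-edge inside $W$ is anchored in $W$.
\end{lemma}

\begin{proof}
The first two assertions follow from the definitions. Suppose that $f=xy\in J$ satisfies $\sz{N[x]\cap X}\ge\frac12\ge\sz{N[y]\cap X}$. We claim that $\inn_X(f)+\out_X(f)\le\frac38$. The hypothesis and the claim are unchanged if we complement $X$ and exchange $x$ and $y$, so assume that $\theta\le\frac12$.

If $\theta\ge\frac38$, then \eqref{eq:out} gives the bound $\frac23\bigl((1-\theta)^2+\theta^2\bigr)\le\frac{17}{48}$. Otherwise,
\[
 c'\le\sz{N[x]\setminus X}\le2\theta-\tfrac12\le\tfrac23\theta .
\]
The function $2\theta c'-\frac32c'^2$ increases in this range, so
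\[
 \inn_X(f)+\out_X(f)\le\tfrac23(1-\theta)^2+\bigl(2\theta-\tfrac12\bigr)\bigl(\tfrac34-\theta\bigr)
 =\tfrac38-\tfrac43\bigl(\theta-\tfrac14\bigr)^2 .
\]
This proves the claim. It gives $d(f)\le\frac38+0.101$, a contradiction. Hence no $J$-edge leaves $W$.

Now let $f$ be a $J$-edge inside $W$. Since $\theta_X(f)<\frac12$, we have $\inn_X(f)\ge d(f)-\frac16-0.101\ge0.23$. A $J$-edge inside $X$ but not inside $W$ has both ends outside $W$, and each of these ends sends at least $n/2$ edges out of $X$. There are at most $0.202n$ such vertices. Therefore $\inn_W(f)\ge0.23-\frac12(0.202)^2>0.2$, and \eqref{eq:out} gives $\theta_W(f)\le0.7$. Also $\cut_W(f)=0$.
\end{proof}

\section{Proof of the stability theorem}

We keep the notation of Section~\ref{sec:def}. We first exclude $J$-edges with small $a$. We then show that $\cN(f)$ contains no large set in which almost all pairs conflict. Finally, we find a nearly closed set of $O(n^2)$ edges and recolor it.

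\subsection{Short edges and class extensions}

\begin{lemma}\label{lem:short}
Every $e\in J$ satisfies $a_e>\frac1{10}$.
\end{lemma}

\begin{proof}
Suppose that $a_e\le\frac1{10}$. Then $\partial(S_e)\le0.101$ by Lemma~\ref{lem:def}. Take $W$ from Lemma~\ref{lem:closed}, and let $H$ be the set of $J$-edges inside $W$. Write $|W|=n+s$, where $s$ may be negative. For $v\in W$, put $g(v)=|N[v]\setminus W|$. Lemma~\ref{lem:anchor} gives $g(v)<0.19n$.

Let $w=\sz{W\setminus S_e}\le0.202$. Each vertex of $W\setminus S_e$ has at least $(0.81-w)n$ neighbors in $S_e$. Hence $w(0.81-w)\le0.101$, which gives $w\le0.155$ and $s\le0.255n$. In particular, $|H|\le0.63n^2$.

For $f=xy\in H$, put $\phi(f)=|\cN(f)\setminus H|$. An edge counted here avoids $W$ and joins $N[x]$ to $N[y]$. Thus
\begin{equation}\label{eq:far}
 \phi(f)\le\min\{n^2/160,\ g(x)g(y)\},\qquad |H|+\phi(f)\ge k-t .
\end{equation}

Let $F$ be the complement of $G[W]$, and let $M$ be a maximum matching of $F$, of size $\nu$. The uncovered vertices form a clique $R$ of $G$, so
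\[
 h:=n-|R|=2\nu-s\ge b .
\]
At most $\binom{|R|}2+|R|h=k-\binom h2$ edges meet $R$. Make each such edge of $H$ a class of its own. For distinct $uu',vv'\in M$, use the classes $\{uv,u'v'\}\cap H$ and $\{uv',u'v\}\cap H$. This partitions $H$ into $q$ nonempty conflict-free classes of size at most two, where
\[
 q\le k-\sigma,\qquad \sigma=\binom h2-\nu(\nu-1)=(\nu-s)^2-\frac{s(s-1)}2 .
\]

We next show that, if $s\ge1$, then
\begin{equation}\label{eq:nu}
 \nu\ge\frac{s(n+s)}{2s+0.19n+2}.
\end{equation}
By Edmonds' theorem \cite{Edmonds}, a nonnegative edge weighting is a convex combination of matchings if it has total at most $1$ at each vertex and at most $(|U|-1)/2$ inside each odd set $U$. As in the local fractional Vizing theorem of Kelly and Postle \cite{KP}, give $uv\in E(F)$ the weight $1/(\mu+1)$, where $\mu=\max\{d_F(u),d_F(v)\}$. The vertex constraints hold, and the weight inside $U$ is at most
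\[
 \frac12\sum_{v\in U}\frac{d_{F[U]}(v)}{d_{F[U]}(v)+1}\le\frac{|U|-1}2 .
\]
Since $d_F(v)=s+g(v)\in[s,s+0.19n]$, we have
\[
 (\mu+1)\Bigl(\frac1{d_F(u)}+\frac1{d_F(v)}\Bigr)\le(\mu+1)\Bigl(\frac1\mu+\frac1s\Bigr)\le\frac{2s+0.19n+2}s .
\]
The quantities $1/d_F(u)+1/d_F(v)$ sum to $n+s$ over $E(F)$, and \eqref{eq:nu} follows.

\smallskip
\noindent\emph{Case 1: $s\ge0.03n$.}
With $x=s/n$, inequality \eqref{eq:nu} gives
\[
 \frac{\nu-s}n\ge\frac{x(0.81-x)}{2x+0.19}-o(1).
\]
The fraction on the right is concave in $x$. It exceeds the convex function $\sqrt{x^2/2+0.007}$ at $x=0.03$ and at $x=0.255$, and hence between these values. Therefore $\sigma\ge(0.007-o(1))n^2$, and $q\le p-n^2/160$.

\smallskip
\noindent\emph{Case 2: $s<0.03n$.}
Let $\beta=\sum_{v\in W}g(v)$. By \eqref{eq:far}, $|H|\ge0.49n^2$, $\sum_{f\in H}\phi(f)\le\beta^2/2$, and
\[
 \beta\le\Delta(n+s)-2|H|\le\Delta s+2t+2\min_{f\in H}\phi(f)\le0.043n^2 .
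\]
It follows that $\min_f\phi(f)\le\beta^2/(0.98n^2)\le0.044\beta$, and so
\begin{equation}\label{eq:beta}
 0\le\beta\le1.1(\Delta s+2t).
\end{equation}
Put $\tau=\beta^2/(0.9n^2)$. At most $0.45n^2$ edges of $H$ have $\phi(f)>\tau$. By \eqref{eq:beta} and \eqref{eq:t}, $\tau\le3s_+^2+t$. We claim that $\sigma\ge3s_+^2+2t+1$, which gives $q\le p-\tau$.

If $s\ge1$, then \eqref{eq:nu} gives $\nu\ge4s$. Hence $\nu-s\ge\max\{3s,3h/8\}$ and
\[
 \sigma-3s^2\ge\tfrac{11}{18}(\nu-s)^2\ge\max\{5,b^2/12\}\ge2t+1,
\]
by \eqref{eq:t}. If $s\le0$, then
\[
 \sigma=\tfrac14h^2+\nu|s|+\tfrac14s^2-\tfrac12|s|\ge\tfrac14(b^2-1),
\]
which suffices when $t\ge1$. If $s\le0$ and $t=0$, then \eqref{eq:beta} forces $s=0$. Now $2\nu=h\ge1$, so $\sigma=\nu^2\ge1$. This proves the claim.

\smallskip
In either case, color $J\setminus H$ by minimality. We choose distinct colors for the classes greedily. The class in position $j$ can be colored if $j+\sum\phi(f)\le p$, where the sum is over its edges. Take the two-edge classes first. For them, $j\le0.32n^2$ and the sum is at most $n^2/80$. If $q\le p-n^2/160$, the one-edge classes can follow in any order.

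Otherwise we are in Case 2. Then $|H|\le0.515n^2$, and there are $2q-|H|\ge0.47n^2$ one-edge classes. Put those with $\phi(f)\le\tau$ last. There are at least $0.02n^2$ of these, so every earlier class has $j\le p-0.02n^2$. The last ones can be colored because $q+\tau\le p$. We have colored $J$, a contradiction.
\end{proof}

\subsection{Large sets of conflicting edges}

We use the colored graph removal lemma; see \cite{Fox}. It states that, for each fixed edge-colored graph $T$ and each $\varepsilon>0$, there is $\eta>0$ such that an edge-colored graph on $m$ vertices with at most $\eta m^{|V(T)|}$ copies of $T$ can be made $T$-free by deleting at most $\varepsilon m^2$ edges.

\begin{lemma}\label{lem:clique}
There is a constant $\eta>0$ such that, for every $f\in J$, each $\cA\subseteq\cN(f)$ with $\sz\cA\ge\frac7{16}-\gamma$ contains at least $\eta n^4$ nonconflicting pairs.
\end{lemma}

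\begin{proof}
Suppose that $\cA$ has fewer such pairs, where $\eta$ is sufficiently small. On the vertex set $S_f$, color the edges of $\cA$ red and the nonedges of $G$ blue. Two disjoint red edges joined by two blue edges do not conflict. By the removal lemma, we can destroy all such configurations by deleting at most $\gamma n^2$ colored edges.

Let $K$ be the set of remaining red edges, so $\sz K\ge\frac7{16}-2\gamma=0.4373$. Let $V$ be the set of their ends, and let $F$ be the remaining blue graph on $V$. Since each vertex of $V$ lies in an edge of $K$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No edge of $K$ joins two vertices with a common neighbor in $F$.
\item If $uu'$ and $vv'$ are disjoint edges of $F$, then $uv$ and $u'v'$ are not both in $K$.
\end{enumerate}

Write $\sz V=1+s$. The size of $K$ and Lemma~\ref{lem:def} give $-0.1\le s\le0.6$. For $v\in V$, put $r(v)=\sz{V\setminus N[v]}\ge s_+$. By Lemma~\ref{lem:short}, each $xy\in K$ satisfies
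\[
 r(x)+r(y)\ge\sz{V\setminus C_{xy}}\ge s+0.1 .
\]
Put $\rho=\max\{s,(s+0.1)/2\}\ge s_+$. The vertices with $r(v)<\rho$ span no edge of $K$.

Let $M$ be a maximum matching of $F$, with $\nu n$ edges. Let $U$ be the set it covers and $R=V\setminus U$. Suppose that $\beta n$ vertices of $R$ have $r(v)<\rho$. We count pairs in $V$ that are not in $K$.

Consider the four pairs between two edges $uu',vv'$ of $M$. By (ii), at most two of them lie in $K$. If $uv\in E(F)$, then (i) shows that only $u'v'$ can lie in $K$. If two of the pairs lie in $F$, then none lies in $K$. Thus, if $j$ of them lie in $F$, at least $2+j/2$ are outside $K$.

Next let $w\in R$ and $uu'\in M$. If $wu\in E(F)$, then neither $wu$ nor $wu'$ lies in $K$. Since $M$ is maximum, at most one vertex of $R$ is adjacent in $F$ to both $u$ and $u'$. Hence at least $2e_F(R,U)-2|M|$ pairs between $R$ and $U$ are outside $K$.

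The set $R$ is independent in $F$, so
\[
 \tfrac12e_F(U)+2e_F(R,U)=\tfrac14\sum_{v\in U}d_F(v)+\tfrac74\sum_{v\in R}d_F(v).
\]
Also $\sum_{v\in V}(nr(v)-d_F(v))\le2\gamma n^2$, with nonnegative terms. Including the pairs among the $\beta n$ exceptional vertices of $R$, we obtain
\[
 \sz K\le\tfrac12(1+s)^2-\nu^2-\tfrac12\nu s_+-\tfrac74\rho(1+s-2\nu)+\tfrac74(\rho-s_+)\beta-\tfrac12\beta^2+4\gamma+o(1).
\]
Maximizing over $\nu$ and $\beta$ gives $\sz K\le\Psi(s)+4\gamma+o(1)$, where
\[
 \Psi(s)=\tfrac12(1+s)^2-\tfrac74\rho(1+s)+\tfrac1{16}(7\rho-s_+)^2+\tfrac{49}{32}(\rho-s_+)^2 .
\]
The function $\Psi$ is a convex quadratic on each of $[-0.1,0]$, $[0,0.1]$, and $[0.1,0.6]$. Moreover,
\[
 \Psi(-0.1)=0.405,\qquad\Psi(0)<0.424,\qquad\Psi(0.1)=0.435,\qquad\Psi(0.6)=0.41 .
\]
Thus $\sz K\le0.4354+o(1)$, a contradiction.
\end{proof}

\subsection{A nearly closed set of bounded size}

The next lemma limits how far a neighborhood can move along one $J$-edge. For a partition $V_1,\ldots,V_4$ of $V(G)$, write $V_{12}=V_1\cup V_2$ and $V_{34}=V_3\cup V_4$.

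\begin{lemma}\label{lem:step}
Let $f=xy\in J$ with $\lambda\ge\frac1{100}$. Let $V_1,\ldots,V_4$ partition $V(G)$, with empty parts allowed. Suppose that at most $\delta n^2$ $J$-edges inside $S$ join parts whose indices differ by at least two. Put $X_I=\sz{N[x]\cap V_I}$ and $Y_I=\sz{N[y]\cap V_I}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X_1\ge\frac12$, then $Y_{34}<\frac12$.
\item If $X_1,Y_4\le\frac12$ and $X_{12},Y_{34}\ge\frac12$, then $X_1+X_{12}+Y_{34}+Y_4<2-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the exceptional edges from $J$, and let $L$ be the resulting value of $\df(f)$. Lemma~\ref{lem:def} gives
\[
 L\le\lambda-2\lambda^2+2\delta+o(1)<\lambda-\gamma .
\]
If $w\in C$ now has no $J$-neighbor in $S\cap U$, then its deficiency is at least
\begin{equation}\label{eq:loss}
 \sz{P\cap U}+\bigl(\sz{S\cap U}-a\bigr)_+ .
\end{equation}
Write $A_I=\sz{A\cap V_I}$, and define $B_I$ and $C_I$ likewise. Recall that $c=\frac12+\lambda$. The function
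\[
 Q(\xi,\zeta)=\xi(c-\zeta)+\zeta(c-\xi)
\]
is affine in each variable. At the corners of $[\lambda,\frac12]^2$ it equals $\lambda$ or $\lambda^2+\frac14$. Hence $Q\ge\lambda$ on this square.

For (i), suppose that $X_1,Y_{34}\ge\frac12$. Then $C_1,C_{34}\ge\lambda$, so both lie in $[\lambda,\frac12]$. By \eqref{eq:loss}, each vertex of $C\cap V_1$ has deficiency at least $(\frac12-C_{34})+\lambda=c-C_{34}$. Similarly, each vertex of $C\cap V_{34}$ has deficiency at least $c-C_1$. Thus $L\ge Q(C_1,C_{34})\ge\lambda$, a contradiction.

For (ii), the hypotheses give $C_{12},C_{34}\in[\lambda,\frac12]$. By \eqref{eq:loss}, the vertices of $C$ in $V_1,V_2,V_3,V_4$ have deficiencies at least
\[
 B_4+C_{34}-B_{12},\qquad B_4,\qquad A_1,\qquad A_1+C_{12}-A_{34},
\]
respectively. Put $\xi=Y_4-B_{12}$ and $\xi'=X_1-A_{34}$. Then
\[
 L\ge C_{12}Y_4+C_{34}X_1-C_1B_{12}-C_4A_{34}\ge C_{12}\,\xi+C_{34}\,\xi'.
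\]
We have $\xi,\xi'\le\frac12$ and $X_1+X_{12}+Y_{34}+Y_4=\xi+\xi'+1+a$. If (ii) fails, then $\xi+\xi'\ge c-\gamma$. By lowering $\xi$ and $\xi'$, or by raising them by at most $\gamma$ in total, we can make their sum equal to $c$ while keeping both at most $\frac12$. Both then lie in $[\lambda,\frac12]$. Hence $L\ge Q(\xi,C_{34})-\gamma/2\ge\lambda-\gamma/2$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:bounded}
There are a constant $\Theta$ and a nonempty set $H\subseteq J$ with $|H|\le\Theta n^2$ such that, for every $f\in H$, the number $\varphi(f)=\sz{\cN(f)\setminus H}$ satisfies
\[
 \varphi(f)\le\tfrac1{160},\qquad d(f)+\varphi(f)\le\tfrac9{16}+2\delta .
\]
\end{lemma}

\begin{proof}
If some $e\in J$ has $\lambda_e\le\frac1{100}$, then $\partial(S_e)\le0.101$ by Lemma~\ref{lem:def}. By Lemmas~\ref{lem:closed} and~\ref{lem:anchor}, we may take the $J$-edges inside the corresponding set $W$. Assume from now on that $\lambda_e>\frac1{100}$ for all $e\in J$.

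A set $S_e$ has at most $\frac32n$ vertices and spans at least $(\frac12-o(1))n^2$ $J$-edges. Hence some vertex $u$ has $|N_J(u)|\ge n/2$. Put $U_{-1}=\varnothing$ and $U_0=N_J(u)\cup\{u\}$, and for $j\ge0$ let
\[
 U_{j+1}=U_j\cup\{w:|N_J(w)\cap U_j|\ge\delta n/4\}.
\]
Then $|U_j|\le(1+4/\delta)^jn$. Moreover, for all $f\in J$ and all $j$,
\begin{equation}\label{eq:skip}
 \text{at most $\delta n^2/2$ $J$-edges inside $S_f$ join $U_j$ to $V(G)\setminus U_{j+1}$.}
\end{equation}
Thus Lemma~\ref{lem:step} applies to the partition determined by any three consecutive sets $U_j$.

Let $\lev(x)$ be the least $j$ with $\sz{N[x]\cap U_j}\ge\frac12$, if there is one. Note that $\lev(u)=0$. When $\lev(x)=j$, put
\[
 \pi(x)=\sz{N[x]\cap U_{j-1}}+\sz{N[x]\cap U_j}\in[\tfrac12,\tfrac32].
\]
Let $xy\in J$ and $\lev(x)=j$. Lemma~\ref{lem:step}(i), with $V_1=U_j$, shows that $\lev(y)\le j+1$. If equality holds, Lemma~\ref{lem:step}(ii), with $V_1=U_{j-1}$, shows that
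\[
 \pi(y)=2-Y_{34}-Y_4>X_1+X_{12}+\gamma=\pi(x)+\gamma .
\]
Consequently, the level cannot rise in $T=1/\gamma$ consecutive steps of a path of $J$-edges.

Put $T'=2/\delta$ and $\ell=T(T'+1)-1$. Each vertex of $U_\ell$ is joined to $u$ by a path of at most $\ell+1$ $J$-edges. Its level is therefore at most $\ell+1-(\ell+1)/T=\ell-T'$.

Let $H$ be the set of $J$-edges inside $U_\ell$. It is nonempty and has $O(n^2)$ members. Fix $f\in H$. For each of the $T'$ indices $j$ with $\ell-T'\le j<\ell$, we have $\theta_{U_j}(f)\le\frac12$. For at least one of them, at most $n^2/T'=\delta n^2/2$ edges of $\cN(f)$ join $U_j$ to $U_{j+1}\setminus U_j$, because these edge sets are disjoint. By \eqref{eq:skip}, $f$ is anchored in this $U_j$. Every $J$-edge inside $U_j$ belongs to $H$, so Lemma~\ref{lem:anchor} completes the proof.
\end{proof}

\subsection{Completion of the proof}

A \emph{fractional cover} of a hypergraph is a nonnegative weighting of its hyperedges in which every vertex lies in hyperedges of total weight at least $1$.

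\begin{theorem}[Kahn \cite{Kahn}; see also \cite{KK}]\label{thm:kahn}
For every integer $r$ and every $\varepsilon>0$, there is $\varepsilon'>0$ with the following property. Suppose that a hypergraph with hyperedges of size at most $r$ has a fractional cover of total weight $w$, in which the hyperedges containing any two given vertices have total weight at most $\varepsilon'$. Then at most $(1+\varepsilon)w$ hyperedges suffice to cover all vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H$ from Lemma~\ref{lem:bounded}, and color $J\setminus H$ by minimality. For $f\in H$, at least $(\frac12-\varphi(f)-o(1))n^2$ colors are absent from $\cN(f)\setminus H$. Call them \emph{available} for $f$.

Reserve each color independently with probability $\delta$. By the Chernoff bound, there is an outcome in which at most $\delta n^2$ colors are reserved and each $f\in H$ has at least $\delta n^2/4$ reserved available colors. Fix such an outcome. Let $\Omega$ be the set of unreserved colors, and let $L(f)\subseteq\Omega$ consist of those available for $f$. Then
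\begin{equation}\label{eq:list}
 \sz{L(f)}\ge\tfrac12-\varphi(f)-2\delta .
\end{equation}

Take $\eta$ from Lemma~\ref{lem:clique}. Choose a constant $\Lambda$ and then a constant integer $r$ such that
\[
 \Lambda\ge\frac4\gamma,\qquad\frac{2+\Lambda}{\eta\Lambda^2}\le\frac\delta2,\qquad 0<\frac{\Lambda\Theta}{r-1}\le\frac\delta4 .
\]
Put $z=\Lambda/n^2$ and $w_0=(\frac7{16}-\frac\gamma2)n^2$. For $H'\subseteq H$, let $I$ be a random conflict-free subset of $H'$ of size at most $r$, chosen with probability proportional to $z^{|I|}$. Deleting the specified edges from $I$ shows that
\begin{equation}\label{eq:marg}
 \Pr(f\in I)\le z,\qquad\Pr(f,f'\in I)\le z^2\quad(f\ne f').
\end{equation}

\begin{claim}\label{cl:occ}
Every $f\in H'$ satisfies $w_0\Pr(f\in I)+\mathbb E|I\cap\cN(f)|\ge2-\delta$.
\end{claim}

\noindent\emph{Proof of the claim.}
By \eqref{eq:marg} and Markov's inequality, $I_0=I\setminus\cN(f)$ has size at most $r-2$ with probability at least $1-\delta/4$. Condition on such an $I_0$. Let $\cA$ be the set of edges in $H'\cap\cN(f)$ that conflict with no member of $I_0$. Note that $f\in\cA$. Let $Z$ be the sum of $z^{|I'|}$ over the conflict-free sets $I'\subseteq\cA$ of size at most $r-|I_0|$.

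Conditionally, $f\in I$ with probability $z/Z$. The set $I\cap\cN(f)$ is empty with probability $1/Z$ and has one member with probability $z|\cA|/Z$. The conditional value of the expression in the claim is therefore at least
\[
 2+\frac{zw_0-2-z|\cA|}Z .
\]
If $\sz\cA<\frac7{16}-\gamma$, the numerator is at least $\Lambda\gamma/2-2\ge0$. Otherwise, Lemma~\ref{lem:clique} gives $Z\ge\eta\Lambda^2$, and the numerator is at least $-2-\Lambda$. In both cases the value is at least $2-\delta/2$. Since $(2-\delta/2)(1-\delta/4)\ge2-\delta$, the claim follows. \hfill$\lozenge$

\medskip
We now put weights on the sets $I\cup\{\alpha\}$, where $I\subseteq H$ and $\alpha\in\Omega$. The \emph{load} of an edge is the total weight of the sets containing it. Process the colors of $\Omega$ in turn, spending one unit of time on each. While processing $\alpha$, let $H'$ be the current set of edges $f$ with load less than $1$ and $\alpha\in L(f)$. Increase the weight of each $I\cup\{\alpha\}$ at a rate equal to the probability of $I$ in the distribution above, allowing $I=\varnothing$. Update $H'$ whenever a load reaches $1$.

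Suppose that some $f\in H$ finishes with load less than $1$. Then $f$ belonged to $H'$ for a total time $|L(f)|$. No load exceeds $1$, so integrating Claim~\ref{cl:occ} gives
\[
 (2-\delta)|L(f)|\le w_0+|\cN(f)\cap H| .
\]
By \eqref{eq:list}, this implies
\[
 1-2\varphi(f)-5\delta\le\tfrac7{16}-\tfrac\gamma2+d(f)-\varphi(f).
\]
Hence $d(f)+\varphi(f)\ge\frac9{16}+45\delta$, contrary to Lemma~\ref{lem:bounded}.

The sets of positive weight thus form a hypergraph on $H\cup\Omega$ with a fractional cover of total weight $|\Omega|$. Its hyperedges have size at most $r+1$. By \eqref{eq:marg}, two vertices lie together in hyperedges of total weight at most $\max\{z,|\Omega|z^2\}=o(1)$. Theorem~\ref{thm:kahn} gives a cover by $(1+o(1))|\Omega|$ of these hyperedges.

Each hyperedge contains exactly one color, and every color of $\Omega$ is covered. Keep one hyperedge for each color. This discards $o(n^2)$ hyperedges and leaves $o(n^2)$ edges of $H$ uncovered. Give each covered edge the color of a retained hyperedge containing it. That color is available for the edge, and no two conflicting edges receive the same color. Finally, give the uncovered edges distinct reserved available colors, which is possible because each has at least $\delta n^2/4$ choices. This colors $J$ with $p$ colors, contradicting its definition.
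\end{proof}

Corollary~\ref{cor:main} follows at once, because a copy of $K_{\Delta+1}$ in a graph of maximum degree at most $\Delta$ is a component and needs $\binom{\Delta+1}2$ colors.

\section{Concluding remarks and open problems}

Combining Theorem~\ref{thm:main} with the greedy bound for $\Delta<\Delta_0$ gives an absolute constant $c_0$ such that $\cD(G)\le\binom{\Delta(G)+1}2+c_0$ for every graph $G$. Our proof uses the removal lemma and Kahn's theorem, so it gives no practical bound on $\Delta_0$.

\begin{problem}
Prove Wang's conjecture for $6\le\Delta<\Delta_0$.
\end{problem}

The examples following Corollary~\ref{cor:main} show that the constant $\kappa$ cannot exceed $\frac12$.

\begin{problem}
Does Theorem~\ref{thm:main} hold for every $\kappa<\frac12$, with $\Delta_0$ depending on $\kappa$?
\end{problem}

\end{document}
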